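\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{float}
\usepackage[margin=1.3in]{geometry}
\usepackage{ytableau}
\usepackage{hyperref}
\ytableausetup{boxsize=1.25em,centertableaux}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\vocab}[1]{\textit{#1}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\yt}[1]{\ytableaushort{#1}}
\DeclareMathOperator{\Yam}{Yam}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title[Kronecker Coefficients]{Kronecker Coefficients for a Hook Plus an Internal Cell}
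\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \vocab{Kronecker coefficient} $g(\lambda,\mu,\nu)$ is the multiplicity of
one irreducible character of the symmetric group in the product of two others.
No positive combinatorial rule for it is known in general.
Blasiak found a rule that holds for all $\lambda$ and $\mu$ when $\nu$ is a hook.

We give a positive rule that holds for all $\lambda$ and $\mu$ when $\nu$ is a
hook plus an internal cell, that is, when $\nu=(a,2,1^c)$.
The coefficient counts colored tableaux that avoid three explicit patterns.
The proof adapts the rotation of boundary entries that Huang introduced to
construct cyclic descents of skew tableaux.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\chi^\lambda$ for the irreducible character of the symmetric group
$\Sym_n$ indexed by a partition $\lambda$ of $n$.
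The \vocab{Kronecker coefficients} are the nonnegative integers
\begin{equation*}
    g(\lambda,\mu,\nu)=\langle \chi^\lambda\chi^\mu,\chi^\nu\rangle .
\end{equation*}
They are symmetric in $\lambda,\mu,\nu$.
Their study goes back to Murnaghan \cite{Mur} in 1938, and the following
question remains open.

\begin{prob}\cite[Problem 10]{StaPos}\label{prob:kron}
    Describe $g(\lambda,\mu,\nu)$ as the size of an explicit set of
    combinatorial objects.
\end{prob}

Blasiak \cite{Bla} solved Problem~\ref{prob:kron} when $\nu$ is a hook.
We recall his rule in the form given by Liu \cite{Liu}.
Diagrams are drawn in English notation, and $(r,c)$ is the cell in row $r$ and
column $c$.

A \vocab{colored tableau} is a filling of a skew shape with letters from
\begin{equation*}
    \bar 1<1<\bar 2<2<\cdots
\end{equation*}
in which rows and columns weakly increase, no barred letter repeats in a row,
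and no unbarred letter repeats in a column.
Both $\bar r$ and $r$ have \vocab{value} $r$.
The \vocab{foot} of the tableau is the westernmost cell of its southernmost row.

Let $u(T)$ list the values of the unbarred entries of $T$, taking the rows from
north to south and reading each from east to west.
Let $v(T)$ list the values of the barred entries, taking the columns from west
to east and reading each from south to north.
The \vocab{word} of $T$ is $w(T)=u(T)v(T)$.
A word is a \vocab{lattice word} if, for every $r$, each prefix contains at
least as many letters $r$ as letters $r+1$.
We write $\Yam_d=\Yam_d(\lambda,\mu)$ for the set of colored tableaux of shape
$\mu$ with $d$ bars and an unbarred foot, whose word is a lattice word of
content $\lambda$.

\begin{ex}
    The colored tableau
    \begin{equation*}
        T=\yt{{\bar1}1{\bar2},12}
    \end{equation*}
    has $u(T)=121$ and $v(T)=12$. It belongs to $\Yam_2((3,2),(3,2))$.
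\end{ex}

\begin{thm}\cite{Bla,Liu}\label{thm:hook}
    If $\lambda,\mu$ are partitions of $n$ and $0\le d<n$, then
    $g(\lambda,\mu,(n-d,1^d))=|\Yam_d|$.
\end{thm}

Table~\ref{table:literature} lists the principal families for which formulas or
rules are available.
Hooks are the only entry that places no restriction on two of the three
partitions.

\begin{table}[H]
    \centering
    \begin{tabular}{|c|c|}
        \hline
        Family & Reference \\ \hline
        $\mu$ and $\nu$ hooks & \cite{Rem1,Ros} \\ \hline
        $\mu$ a hook, $\nu$ with two rows & \cite{Rem2,Ros} \\ \hline
        $\mu$ and $\nu$ with two rows & \cite{RW,Ros} \\ \hline
        $\nu=(n-p,p)$ and $\lambda_1\ge 2p-1$ & \cite{BO} \\ \hline
        Stable coefficients of co-Pieri triples & \cite{BDE} \\ \hline
        $\nu$ a hook & \cite{Bla,Hay,Liu} \\ \hline
    \end{tabular}
    \caption{Earlier work on Problem~\ref{prob:kron}.}
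    \label{table:literature}
\end{table}

The shapes nearest to hooks are the hooks with the internal cell $(2,2)$ added:
\begin{equation*}
    \nu=(n-1-d,2,1^{d-1}),\qquad 1\le d\le n-3 .
\end{equation*}
This suggests the next case of Problem~\ref{prob:kron}.

\begin{prob}\label{prob:main}
    Find a positive rule for $g(\lambda,\mu,\nu)$, valid for all $\lambda$ and
    $\mu$, when $\nu$ is a hook plus an internal cell.
\end{prob}

The work of Ballantine and Orellana \cite{BO} applies to the extreme case
$\nu=(n-2,2)$ and, by conjugation, to $\nu=(2,2,1^{n-4})$.
For general $d$, Theorem~\ref{thm:hook} gives only a formula with subtractions,
and to our knowledge no positive rule was known.
We solve Problem~\ref{prob:main} for every $d$.
The rule counts the following objects.

\begin{defn}\label{defn:starred}
    A \vocab{starred tableau} $S$ of shape $\mu$ is a colored tableau of shape
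    $\mu/(1)$ together with the symbol $\star$ in the cell $(1,1)$.
    The star counts as an unbarred entry of value $1$ that is read before all
    others, so that $w(S)=1\,u\,v$, where $uv$ is the word of the colored tableau.
    We write $\St_d=\St_d(\lambda,\mu)$ for the set of starred tableaux of
    shape $\mu$ with $d$ bars and an unbarred foot, whose word is a lattice word
    of content $\lambda$.

    The \vocab{level} of $S$ is the least $m\ge1$ such that row $m$ contains no
    unbarred $m+1$.
    An entry of value $r+1$ is an \vocab{$r$-tie} if the prefix of $w(S)$ ending
    at that entry contains equally many letters $r$ and $r+1$.
    A tie is \vocab{early} if it is unbarred or lies in the first column.
\end{defn}

\begin{defn}\label{defn:reducible}
    A tableau $S\in\St_d$ of level $m$ is \vocab{reducible} if it has one of the
    following three patterns, and \vocab{irreducible} otherwise.
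    \begin{enumerate}[label=(\alph*)]
        \item All of the following hold.
        \begin{itemize}
            \item Each row $r<m$ has length $\lambda_r\ge 2$, has no bars, and
            reads $r-1,r,\ldots,r,r+1$ from west to east, with $\star$ in place
            of $0$.
            \item If $m\ge2$, then $(m,1)$ has value $m-1$.
            \item The cell $(m,2)$ does not contain $\bar m$.
            \item If $(m,1)$ is barred or $(m+1,1)$ has value $m$, then there is
            no early $m$-tie.
        \end{itemize}
        \item We have $m=1$, the cell $(1,2)$ contains $\bar1$, and $(2,2)$ does
        not have value $1$.
        \item We have $m=1$, the cell $(1,2)$ does not contain $\bar 1$, and the
        southernmost cell $(j,1)$ of value $1$ in the first column satisfies all
        of the following.
        \begin{itemize}
            \item Its entry is barred.
            \item The first $j$ rows contain no unbarred $1$-tie.
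            \item Either $(1,2)$ does not have value $1$, or else $(j,2)$
            contains $\bar2$ and the part of $w(S)$ read before $(j,1)$ contains
            equally many letters $1$ and $2$.
        \end{itemize}
    \end{enumerate}
\end{defn}

Since $g(\lambda,\mu,\nu)=g(\mu,\lambda,\nu)$, the ordering hypothesis in our
main theorem costs nothing.

\begin{thm}\label{thm:main}
    Let $\lambda,\mu$ be partitions of $n$ with $\lambda\ge\mu$ in lexicographic
    order, and let $1\le d\le n-3$.
    Then $g(\lambda,\mu,(n-1-d,2,1^{d-1}))$ is the number of irreducible
    tableaux in $\St_d(\lambda,\mu)$.
\end{thm}

Here is where the rule comes from.
A cell can be added to a hook at the end of the arm, at the end of the leg, or
in the internal position.
As we show in Section~\ref{sec:prelim}, this gives
\begin{equation}\label{eq:signed}
    g(\lambda,\mu,(n-1-d,2,1^{d-1}))=|\St_d|-|\Yam_d|-|\Yam_{d+1}| .
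\end{equation}
We therefore need to embed $\Yam_d$ and $\Yam_{d+1}$ in $\St_d$ with disjoint
images.
The obvious attempt is to overwrite the northwest corner with a star.
This often produces the wrong number of bars, and it sends two tableaux that
differ only in the bar on the corner to the same place.

The extra cell has to be compared with both ends of a hook at once.
The same difficulty arises in the theory of cyclic descents \cite{AER,ARR},
where the last entry of a standard tableau must be compared both with its
predecessor and with the first entry.
There the obvious attempt is promotion, which fails for most shapes.
Huang \cite{Hua} repaired it in three steps.
He located a maximal rigid run of entries on the boundary of the tableau,
rotated entries along that run, and proved that the operations at opposite
corners do not interfere.

We follow the same three steps.
Our rigid run consists of the initial rows that are filled by a single value.
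We rotate the entries along its boundary, down the first column and up the ends
of the rows.
The rotation absorbs one bar, preserves the lattice property, and never changes
the color of the foot, which is what Theorem~\ref{thm:hook} needs.
It also leaves a trace in the first row that separates the two images.
We use the idea of \cite{Hua}, but none of its theorems.
Cancelling terms by a local change at the northwest corner is also the method of
\cite{BO}.

Section~\ref{sec:prelim} proves the skew form of Theorem~\ref{thm:hook} and
deduces \eqref{eq:signed}.
Section~\ref{sec:rotation} constructs the two embeddings.
Section~\ref{sec:discussion} illustrates Theorem~\ref{thm:main}, and
Section~\ref{sec:proof} proves it.
Section~\ref{sec:special} treats some special cases, and
Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Skew Characters and Lattice Words}

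We use the following standard facts; see \cite[Chapter 7]{StaEC2}.
Let $\chi^{\lambda/\kappa}$ be the character corresponding to the skew Schur
function $s_{\lambda/\kappa}$, and let $N=|\lambda/\kappa|$.
Multiplying by the sign character replaces a shape $D$ by its transpose $D'$.
The restriction of $\chi^{\lambda/\kappa}$ to $\Sym_{N-d}\times\Sym_d$ is
\begin{equation}\label{eq:restrict}
    \sum_{\alpha}\chi^{\alpha/\kappa}\times\chi^{\lambda/\alpha}
    =\sum_{\beta}\chi^{\lambda/\beta}\times\chi^{\beta/\kappa},
\end{equation}
where $|\lambda/\alpha|=|\beta/\kappa|=d$.
For $0\le d<N$, inducing the character $\mathrm{triv}\times\mathrm{sgn}$ from
this subgroup gives
\begin{equation}\label{eq:pieri}
    \chi^{(N-d,1^d)}+\chi^{(N-d+1,1^{d-1})},
\end{equation}
where the second term is absent if $d=0$.

For a word $w$, let $\varepsilon_r(w)$ be the maximum, over all prefixes
including the empty one, of the number of letters $r+1$ minus the number of
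letters $r$.
We say that $w$ \vocab{leads from $\kappa$ to $\alpha$} if it has content
$\alpha-\kappa$ and $\varepsilon_r(w)\le\kappa_r-\kappa_{r+1}$ for all $r$.
Equivalently, adding cells to $\kappa$ in rows $w_1,w_2,\ldots$ gives a chain of
partitions ending at $\alpha$.
The Littlewood--Richardson rule says that
$\langle\chi^{\alpha/\kappa},\chi^D\rangle$ is the number of semistandard
tableaux $U$ of shape $D$ such that $u(U)$ leads from $\kappa$ to $\alpha$.

The lattice property can be tested on each pair of values $r,r+1$ separately.
The next lemma is immediate, and we use it throughout.

\begin{lem}\label{lem:move}
    Let $w$ be a word in the letters $r,r+1$ with $\varepsilon_r(w)=0$.
    \begin{enumerate}[label=(\roman*)]
        \item Moving a letter $r$ to an earlier position preserves
        $\varepsilon_r=0$.
        \item Moving the first letter of $w$ to a later position preserves
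        $\varepsilon_r=0$ if and only if that letter passes no $r$-tie.
    \end{enumerate}
\end{lem}

\subsection{Conversion}

This subsection and the next follow Liu's proof \cite{Liu} of
Theorem~\ref{thm:hook}.
We give the details because we need the result for a skew shape.

Colored tableaux make sense for any total order $\prec$ on the letters that
restricts to the usual order on the barred letters and on the unbarred letters.
Suppose that a barred letter $a$ and an unbarred letter $i$ are adjacent in
$\prec$.
The cells containing $a$ or $i$ then form a skew shape with no $2\times2$
square, so its connected components are ribbons.

Fix one such ribbon.
If $a\prec i$, a cell with a western neighbor in the ribbon must contain $i$,
a cell with a southern neighbor in the ribbon must contain $a$, and the
southwestern end may contain either.
If $i\prec a$, a cell with an eastern neighbor in the ribbon must contain $i$,
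a cell with a northern neighbor in the ribbon must contain $a$, and the
northeastern end may contain either.
So each filling for one order corresponds to a unique filling with the same
content for the other order.
Making this replacement in every ribbon is called \vocab{switching} $a$ and $i$.
It is the basic step of Haiman's conversion \cite{Hai}.

Consider a switch from $a\prec i$ to $i\prec a$.
If the southwestern end of a ribbon contains $a$, each $i$ in that ribbon moves
one cell west.
Otherwise each column of the ribbon contains one $i$, which moves from the
bottom of that column to the top.

\begin{lem}\label{lem:switch}
    Let $a$ be a barred letter, and suppose that $a,i,i+1$ are three consecutive
    letters of the order, in some arrangement.
    Then $\varepsilon_i(u(T))$ is unchanged by the switch between
    $a\prec i\prec i+1$ and $i\prec a\prec i+1$, and by the switch between
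    $i\prec a\prec i+1$ and $i\prec i+1\prec a$.
    The same holds for $v(T)$ with the roles of barred and unbarred letters
    exchanged.
\end{lem}

\begin{proof}
    Let $T$ be a tableau for $a\prec i\prec i+1$, and put
    \begin{equation*}
        f(r)=\#\{\text{entries $i+1$ in rows $\le r$}\}
            -\#\{\text{entries $i$ in rows $<r$}\}
    \end{equation*}
    for $r\ge0$.
    Then $\varepsilon_i(u(T))=\max_r f(r)$.
    Let $f'$ be the same function after switching $a$ and $i$.
    No entry $i$ moves south, so $f'\le f$.
    Let $r$ be the least maximizer of $f$; it suffices to show $f'(r)=f(r)$.

    If not, some column $c$ of a ribbon meets rows $r_0,\ldots,r$ with $r_0<r$.
    Take an entry $i+1$ in a cell $(r',c')$ with $r_0<r'\le r$.
    Then $c'>c$.
    The cell $(r'-1,c')$ is east of the ribbon cell $(r'-1,c)$ and north of an
    entry $i+1$, so it belongs to the ribbon and contains $i$.
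    Thus each entry $i+1$ in rows $r_0+1,\ldots,r$ lies directly below an entry
    $i$.
    This gives $f(r)\le f(r_0)$, contrary to the choice of $r$.

    For the second switch, rotate the tableau by $180^\circ$ and reverse the
    order of the letters.
    The first case shows that the switch preserves the maximum, over suffixes of
    $u(T)$, of the number of letters $i$ minus the number of letters $i+1$.
    This maximum differs from $\varepsilon_i(u(T))$ by a quantity that depends
    only on the content.
    The statement for $v(T)$ follows by transposing.
\end{proof}

\subsection{The Hook Rule for Skew Shapes}

\begin{prop}\label{prop:skew-hook}
    Let $\kappa$ be contained in both $\lambda$ and $\mu$, let $N=n-|\kappa|$,
    and let $0\le d<N$.
    The number of colored tableaux of shape $\mu/\kappa$ with $d$ bars and an
    unbarred foot, whose word leads from $\kappa$ to $\lambda$, is
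    \begin{equation*}
        \langle\chi^{\lambda/\kappa}\chi^{\mu/\kappa},\chi^{(N-d,1^d)}\rangle .
    \end{equation*}
\end{prop}

\begin{proof}
    Let $z_d$ be the number in question, and let $p_d$ be the same count with no
    condition on the foot.

    For $k\ge1$, let $\prec_k$ be the order in which $i\prec_k\bar j$ exactly
    when $j\ge i+k$.
    Thus $\prec_1$ is our original order.
    We pass from $\prec_k$ to $\prec_{k+1}$ by switching $i$ and
    $\overline{i+k}$ for all $i$.
    These switches involve disjoint pairs of letters, so they commute.
    Only two of them move the letters $i$ and $i+1$.
    With $a=\overline{i+k}$ and $b=\overline{i+k+1}$, we may perform those two as
    \begin{equation*}
        (i,\,a,\,i+1,\,b)\ \longrightarrow\ (a,\,i,\,i+1,\,b)
        \ \longrightarrow\ (a,\,i,\,b,\,i+1).
    \end{equation*}
    By Lemma~\ref{lem:switch}, $\varepsilon_i(u)$ is preserved.
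    In the same way, at most two switches move $\bar j$ and $\overline{j+1}$.
    Performing the one that moves $\overline{j+1}$ first makes these two letters
    adjacent in the intermediate order, so $\varepsilon_j(v)$ is preserved too.
    The contents of $u$ and $v$ do not change.
    Hence $p_d$ is the same for every order $\prec_k$.

    For large $k$, all barred letters that occur precede all unbarred letters.
    A colored tableau is then a semistandard tableau of some shape $\mu/\beta$
    together with the transpose of a semistandard tableau of shape
    $(\beta/\kappa)'$.
    By the Littlewood--Richardson rule,
    \begin{equation*}
        p_d=\sum_{\alpha,\beta}
        \langle\chi^{\alpha/\kappa},\chi^{\mu/\beta}\rangle\,
        \langle\chi^{\lambda/\alpha},\chi^{(\beta/\kappa)'}\rangle ,
    \end{equation*}
    where $|\lambda/\alpha|=|\beta/\kappa|=d$.
    By \eqref{eq:restrict} and Frobenius reciprocity, $p_d$ is the inner product
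    of $\chi^{\lambda/\kappa}\chi^{\mu/\kappa}$ with the character
    \eqref{eq:pieri}.

    Now return to the original order.
    The foot has no western or southern neighbor, so adding or removing its bar
    gives another colored tableau.
    The foot is read last in $u$ if it is unbarred and first in $v$ if it is
    barred, so the word $uv$ does not change.
    Hence $p_d=z_d+z_{d-1}$, with $z_{-1}=0$.
    The claim follows by induction on $d$.
\end{proof}

Taking $\kappa=\emptyset$ recovers Theorem~\ref{thm:hook}.
Taking $\kappa=(1)$ gives our starting point.

\begin{cor}\label{cor:signed}
    Equation \eqref{eq:signed} holds for $1\le d\le n-3$.
\end{cor}

\begin{proof}
    The character $\chi^{\lambda/(1)}\chi^{\mu/(1)}$ is the restriction of
    $\chi^\lambda\chi^\mu$ to $\Sym_{n-1}$.
    So $|\St_d|$ is the inner product of $\chi^\lambda\chi^\mu$ with the
    character induced from $\chi^{(n-1-d,1^d)}$, which is
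    \begin{equation*}
        \chi^{(n-d,1^d)}+\chi^{(n-1-d,2,1^{d-1})}+\chi^{(n-1-d,1^{d+1})}.
    \end{equation*}
    Apply Theorem~\ref{thm:hook} to the first and last terms.
\end{proof}

\subsection{Conventions}

From now on, colored tableaux use the original order.
The \vocab{corner} is the cell $(1,1)$, and the \vocab{color} of an entry records
whether it is barred.
A cell outside $\mu$ contains nothing and has no value.
We write $\ell$ for the number of rows of $\mu$.
In Sections~\ref{sec:rotation} and~\ref{sec:images} we assume that
$\lambda\ge\mu$ lexicographically, $\ell\ge2$, and $1\le d\le n-3$.
In particular, the foot is $(\ell,1)$ for both colored and starred tableaux.

\section{Rotation}\label{sec:rotation}

We construct two maps: \vocab{rotation}, $\rot:\Yam_{d+1}\to\St_d$, and
\vocab{extraction}, $\ext:\Yam_d\to\St_d$.
Both act on the northwestern part of a tableau, whose structure we describe
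first.

\subsection{Full Rows}

Row $r$ of a colored tableau is \vocab{full} if its cells are exactly the cells
of value $r$.
In that case $\lambda_r=\mu_r$.

\begin{lem}\label{lem:full}
    Let $T\in\Yam_d\cup\Yam_{d+1}$, let $m\le\ell$, and suppose that rows
    $1,\ldots,m-1$ of $T$ are full.
    \begin{enumerate}[label=(\roman*)]
        \item The cells of value $m$ form a hook whose northwestern cell is
        $(m,1)$.
        The barred entries of this hook lie in the first column, and they include
        all of its entries in that column except possibly the southernmost.
        \item Either this hook contains $(m+1,1)$, in which case we say it has a
        \vocab{leg}, or row $m$ is full.
        \item Row $m$ contains no unbarred $m+1$.
        \item If row $m$ is full and $(m,1)$ is barred, then $m<\ell$ and
        $\lambda_m>\lambda_{m+1}\ge1$.
    \end{enumerate}
\end{lem}

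\begin{proof}
    We have $\lambda_r=\mu_r$ for $r<m$, so $\lambda_m\ge\mu_m\ge1$ by the
    lexicographic hypothesis.
    The rows from $m$ on form a straight shape in which $m$ is the least value.
    The cells of value $m$ therefore form a straight shape with no $2\times2$
    square, and (i) follows.
    If the hook has no leg, it lies in row $m$, and $\lambda_m\ge\mu_m$ forces it
    to fill that row.
    This is (ii).
    An unbarred $m+1$ in row $m$ would be read before every entry of value $m$,
    which gives (iii).

    In (iv), we have $m<\ell$ because the foot is unbarred.
    By (i) applied to $m+1$, entries of value $m+1$ exist, and each is either
    unbarred or in the first column.
    All of them are read before the $\bar m$ in $(m,1)$.
    Hence $\lambda_{m+1}\le\lambda_m-1$.
\end{proof}

\subsection{The Rotation Map}

Let $T\in\Yam_{d+1}$, and let $t$ be the least value of a barred entry.
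By Lemma~\ref{lem:full} and induction, rows $1,\ldots,t-1$ are full and have no
bars, and $(t,1)$ contains $\bar t$.
We say that $T$ is of the \vocab{first kind} if the hook of value $t$ has a leg,
and of the \vocab{second kind} if row $t$ is full.

\begin{defn}\label{defn:rot}
    Put $m=t$ if $T$ is of the first kind, and $m=t+1$ if $T$ is of the second
    kind.
    The filling $\rot(T)$ is obtained from $T$ by writing
    \begin{itemize}
        \item $\star$ in the corner,
        \item $r-1$ in the cell $(r,1)$, for $2\le r\le m$, and
        \item $r+1$ in the cell $(r,\lambda_r)$, for $1\le r\le m-1$.
    \end{itemize}
    The new entries are unbarred, except that for $T$ of the second kind the cell
    $(m,1)$ keeps the color it had in $T$.
\end{defn}

In both cases $m\le\ell$ and rows $1,\ldots,m-1$ are full.
Suppose $m\ge2$, and let $i$ be the number of cells of value $m$ in row $m$ of
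$T$.
Then
\begin{equation}\label{eq:room}
    1\le i<\lambda_{m-1}.
\end{equation}
For the first kind this holds because $i<\lambda_m\le\lambda_{m-1}$.
For the second kind it holds because $i\le\lambda_m<\lambda_{m-1}$, by
Lemma~\ref{lem:full}(iv).
In particular $\lambda_r\ge2$ for $r<m$, so the cells named in
Definition~\ref{defn:rot} are distinct.

The values in these cells move one step around a cycle.
They travel south along the first column to $(m,1)$, and then north along the
ends of the full rows and back to the corner.
When $m=1$, rotation simply overwrites the corner.

\begin{ex}
    Below, the left tableau is of the first kind with $t=3$, and the right one
    is of the second kind with $t=2$.
    Both have $m=3$.
    \begin{equation*}
        \yt{1111,222,{\bar3}{\bar4},3}
        \ \overset{\rot}{\mapsto}\
        \yt{{\star}112,123,2{\bar4},3}
        \qquad\qquad
        \yt{1111,{\bar2}22,{\bar3}3,4}
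        \ \overset{\rot}{\mapsto}\
        \yt{{\star}112,123,{\bar2}3,4}
    \end{equation*}
\end{ex}

\subsection{The Extraction Map}

Let $T\in\Yam_d$.
The \vocab{tip} of $T$ is the southernmost cell $(j,1)$ of value $1$ in the
first column.

\begin{defn}\label{defn:ext}
    To obtain $\ext(T)$, write $\star$ in the corner of $T$ and then apply the
    first of the following rules that is applicable.
    \begin{enumerate}[label=(E\arabic*)]
        \item If the corner of $T$ was unbarred, do nothing more.
        \item If $(1,2)$ has value $1$, and barring it gives a filling whose word
        is a lattice word, bar $(1,2)$.
        \item Bar the tip.
    \end{enumerate}
\end{defn}

\begin{ex}
    The three rules are used, in order, in the following examples.
    \begin{equation*}
        \yt{11,{\bar2}2,3}\mapsto\yt{{\star}1,{\bar2}2,3}
        \qquad
        \yt{{\bar1}1{\bar2},12}\mapsto\yt{{\star}{\bar1}{\bar2},12}
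        \qquad
        \yt{{\bar1}{\bar2},1{\bar4},2,3}\mapsto
        \yt{{\star}{\bar2},{\bar1}{\bar4},2,3}
    \end{equation*}
\end{ex}

\subsection{Properties of the Two Maps}

We collect three statements and then prove them in turn.

\begin{prop}\label{prop:rot}
    Rotation is an injection $\Yam_{d+1}\to\St_d$.
    The level of $\rot(T)$ is the number $m$ of Definition~\ref{defn:rot}.
\end{prop}

\begin{lem}\label{lem:e3}
    Let $T\in\Yam_d$ have a barred corner and tip $(j,1)$.
    Rule \textup{(E3)} is used for $T$ if and only if one of the following holds.
    \begin{enumerate}[label=(\roman*)]
        \item The cell $(1,2)$ does not have value $1$.
        \item The tip is unbarred, $(j,2)$ contains $\bar2$, and the part of
        $w(T)$ read before the first barred $1$ contains equally many letters
        $1$ and $2$.
    \end{enumerate}
    When \textup{(E3)} is used, $j\ge2$, the tip is unbarred and is not the foot,
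    and barring the tip of $T$ destroys the lattice property.
\end{lem}

\begin{prop}\label{prop:ext}
    Extraction is an injection $\Yam_d\to\St_d$, and every tableau in its image
    has level $1$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:rot}]
    Let $S=\rot(T)$.

    We first check that $S$ is a starred tableau.
    Each row $r<m$ reads $r-1,r,\ldots,r,r+1$.
    If $m\ge2$, then row $m$ begins with an entry of value $m-1$, and the first
    column begins with the star followed by the values $1,\ldots,m-1$.
    All other entries in rows $m,m+1,\ldots$ are unchanged and have value at
    least $m$.
    So only the cell below a new entry $(r,\lambda_r)$ could cause a violation.
    Suppose that this cell exists.
    If $r<m-1$, it ends row $r+1$ and contains $r+2$.
    If $r=m-1$, its value exceeds $m$ by \eqref{eq:room}.
    Thus $S$ is a starred tableau.

    The values have been permuted, so the content is $\lambda$.
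    Among the cells that change, $(t,1)$ loses its bar and the rest keep their
    colors.
    So $S$ has $d$ bars.
    The cell $(t,1)$ is barred in $T$ and hence is not the foot, so the foot stays
    unbarred.

    Next we check the lattice property on each pair of values $r,r+1$.
    Nothing changes if $r>m$.

    Case 1: $r=m$.
    One letter $m$ moves to the front of the subword, and
    Lemma~\ref{lem:move}(i) applies.

    Case 2: $r\le m-2$.
    The subword of $w(S)$ is
    \begin{equation*}
        r,\ r+1,\ r^{\lambda_r-2},\ (r+1)^{\lambda_{r+1}-2},\ r,\ r+1,
    \end{equation*}
    where exponents denote repetition.
    It has the lattice property because $\lambda_r\ge\lambda_{r+1}$.

    Case 3: $r=m-1\ge 1$.
    The subword begins $r,\ r+1,\ r^{\lambda_r-2}$, and the only other letter $r$
    comes from $(m,1)$.
    If $T$ is of the second kind, then $\lambda_m\le\lambda_r-1$, so no violation
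    can occur later.
    If $T$ is of the first kind, then $(m,1)$ is unbarred in $S$.
    Exactly $i$ letters $m$ are read before it, and $i\le\lambda_r-1$ by
    \eqref{eq:room}.
    After it, all $\lambda_r\ge\lambda_m$ letters $r$ have been read.

    Hence $S\in\St_d$.
    Each row $r<m$ of $S$ contains an unbarred $r+1$, and row $m$ contains no
    unbarred $m+1$ by Lemma~\ref{lem:full}(iii).
    So $S$ has level $m$.

    Finally, we recover $T$ from $S$.
    We know $m$, and therefore the values of all entries of $T$.
    If $T$ is of the first kind, then $(m,1)$ is unbarred in $S$ and $(m+1,1)$
    has value $m$.
    If $T$ is of the second kind and $(m+1,1)$ has value $m$, then $(m,1)$ is
    barred in $T$ and hence in $S$.
    So $S$ determines the kind of $T$, and with it $t$ and all the colors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:e3}]
    Let $T'$ be obtained from $T$ by barring the tip.

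    Case 1: $(1,2)$ does not have value $1$.

    Then (E2) is not applicable, so (E3) is used.
    The word $u(T)$ has length $n-d\ge2$ and begins with $1$.
    Only the tip can contain an unbarred $1$.
    So the tip is unbarred, $j\ge2$, and the tip is read first in $u(T)$.
    The foot is read last in $u(T)$, so it is not the tip.
    The word $u(T')$ is nonempty and contains no $1$, so $w(T')$ is not a lattice
    word.

    Case 2: $(1,2)$ has value $1$.

    Let $S$ be the filling proposed in (E2).
    To pass from $w(T)$ to $w(S)$, we move one unbarred $1$ to the front, and we
    move one barred $1$ from the top of the first column to the top of the second.
    So the lattice property can fail only at an entry $\bar2$ in the second
    column.

    Let $k$ be the number of such entries.
    Each has a western neighbor of value $1$, so they lie in rows $2,\ldots,j$ and
    $k\le j-1$.
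    Let $b\ge1$ be the number of barred entries of value $1$ in $T$.
    Then $b=j-1$ if the tip is unbarred, and $b=j$ otherwise.
    Let $e\ge0$ be the number of letters $1$ minus the number of letters $2$ that
    precede the first barred $1$ in $w(T)$.

    Just after the entries $\bar 2$ of the second column have been read in
    $w(S)$, the letters $1$ outnumber the letters $2$ by $e+(b-1)-k$.
    Hence (E2) fails exactly when this number is negative, that is, when $e=0$ and
    $b=k=j-1$.
    This is condition (ii).
    When it holds, $j=b+1\ge2$.
    In $w(T')$, the letters $2$ outnumber the letters $1$ just before the first
    barred $1$, so $w(T')$ is not a lattice word.
    Barring the foot never changes the word, so the tip is not the foot.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
    Let $S=\ext(T)$.
    The cells of value $1$ in $T$ form a hook, so each rule gives a starred
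    tableau.
    Under (E2) and (E3), the bar lost from the corner is replaced by a new one;
    for (E3) this uses Lemma~\ref{lem:e3}.
    So $S$ has $d$ bars.
    The foot is untouched, again by Lemma~\ref{lem:e3}.

    Under (E2), $w(S)$ is a lattice word by definition.
    Under (E1) and (E3), $w(S)$ arises from $w(T)$ by moving one letter $1$ to
    the front, so it is a lattice word by Lemma~\ref{lem:move}(i).
    The level of $S$ is $1$ by Lemma~\ref{lem:full}(iii).

    The cell $(1,2)$ of $S$ contains $\bar1$ exactly when (E2) was used.
    The cell $(2,1)$ has value $1$ if (E3) was used, and a larger value if (E1)
    was used.
    So $S$ determines the rule, and each rule can be undone.
\end{proof}

\subsection{A Non-Interference Lemma}

We have seen that neither map changes the color of the foot.
They also avoid each other.

\begin{lem}\label{lem:disjoint}
    The sets $\rot(\Yam_{d+1})$ and $\ext(\Yam_d)$ are disjoint.
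\end{lem}

\begin{proof}
    Suppose that $S=\rot(T_1)=\ext(T_2)$.
    Then $S$ has level $1$.
    So the hook of value $1$ in $T_1$ has a leg, and $T_1$ is obtained from $S$
    by writing $\bar1$ in the corner.
    In particular, $(2,1)$ has value $1$ in $S$, and $(1,2)$ does not contain
    $\bar1$.
    This excludes (E1) and (E2), so (E3) was used for $T_2$.
    Then $T_1$ is obtained from $T_2$ by barring the tip.
    By Lemma~\ref{lem:e3}, $w(T_1)$ is not a lattice word, a contradiction.
\end{proof}

\section{Discussion of Theorem~\ref{thm:main}}\label{sec:discussion}

Before identifying the images of the two maps, we work out two examples.

\begin{ex}
    Let $\lambda=\mu=(3,2,1)$ and $d=1$.
    The set $\St_1$ has nine elements.
    The following six are reducible; the first has pattern (b) and the others
    have pattern (a).
    \begin{equation*}
        \yt{{\star}{\bar1}1,22,3}\quad
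        \yt{{\star}11,{\bar2}2,3}\quad
        \yt{{\star}1{\bar2},12,3}\quad
        \yt{{\star}1{\bar3},12,2}\quad
        \yt{{\star}12,{\bar1}2,3}\quad
        \yt{{\star}12,1{\bar3},2}
    \end{equation*}
    The first two come from extraction and the last four from rotation.
    The irreducible elements are
    \begin{equation*}
        \yt{{\star}12,1{\bar2},3}\qquad
        \yt{{\star}{\bar1}2,13,2}\qquad
        \yt{{\star}12,{\bar1}3,2}
    \end{equation*}
    and therefore $g((3,2,1),(3,2,1),(4,2))=3$.
\end{ex}

\begin{ex}
    Let $\lambda=\mu=(3,2)$ and $d=2$.
    The elements of $\St_2$ are
    \begin{equation*}
        \yt{{\star}1{\bar2},1{\bar2}}\qquad
        \yt{{\star}{\bar1}{\bar2},12}\qquad
        \yt{{\star}{\bar1}2,1{\bar2}}
    \end{equation*}
    The first has pattern (a), the second has pattern (b), and the third is
    irreducible.
    So $g((3,2),(3,2),(2,2,1))=1$.
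\end{ex}

\begin{rem}
    The ordering of $\lambda$ and $\mu$ enters only through Lemma~\ref{lem:full}.
    It ensures that a hook without a leg fills its whole row.
    The rigid run is therefore a union of complete rows, and the rotation has a
    closed boundary to follow.
\end{rem}

\begin{rem}
    Irreducibility can be tested in time polynomial in $n$.
    So computing $g(\lambda,\mu,\nu)$, for $\nu$ a hook plus an internal cell and
    with the partitions given in unary, is a problem in $\#\mathsf{P}$.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The Images of the Two Maps}\label{sec:images}

We match each pattern of Definition~\ref{defn:reducible} with part of the two
images.

\begin{lem}\label{lem:a}
    A tableau $S\in\St_d$ has pattern \textup{(a)} if and only if it is produced
    by rotation or by rule \textup{(E1)}.
\end{lem}

\begin{proof}
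    A tableau produced by (E1) has level $1$, no $\bar1$ in $(1,2)$, and no entry
    of value $1$ in $(2,1)$.
    So it has pattern (a).

    Suppose that $S=\rot(T)$ has level $m$.
    The first three conditions of (a) follow from Definition~\ref{defn:rot} and
    Lemma~\ref{lem:full}(i).
    If $(m,1)$ is barred in $S$, or if $(m+1,1)$ has value $m$, then $(m,1)$ is
    barred in $T$.
    On the values $m$ and $m+1$, the word $w(T)$ is then obtained from $w(S)$ by
    moving the first letter to the position at which this barred entry is read.
    The letters $m+1$ that it passes are exactly those that are unbarred or in
    the first column.
    By Lemma~\ref{lem:move}(ii), $S$ has no early $m$-tie.

    Conversely, suppose that $S$ has level $m$ and pattern (a).
    The first $m-1$ rows and the cell $(m,1)$ contain all $\lambda_r$ entries of
    value $r$, for each $r<m$.
    So every other cell has value at least $m$.
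    Form $T$ from $S$ by filling each row $r<m$ with unbarred entries $r$, giving
    $(m,1)$ the value $m$, and assigning bars as follows.
    \begin{enumerate}[label=(\arabic*)]
        \item If $(m,1)$ is unbarred in $S$ and $(m+1,1)$ has value $m$, bar
        $(m,1)$.
        \item Otherwise, let $(m,1)$ keep its color, and bar $(m-1,1)$ if
        $m\ge2$.
    \end{enumerate}
    The cell $(m,2)$ does not contain $\bar m$, and $(m,1)$ is barred in $T$
    whenever $(m+1,1)$ has value $m$.
    So $T$ is a colored tableau.
    It has content $\lambda$ and an unbarred foot, and its cells of value $m$ form
    a hook with northwestern cell $(m,1)$.

    We check that $w(T)$ is a lattice word.
    The pairs $r,r+1$ with $r>m$ are unchanged.
    If $r\le m-2$, or if $r=m-1$ and we are in case (1), then every $r$ is read
    before every $r+1$.

    For $r=m$, the first letter of the subword moves to the position of $(m,1)$.
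    If that cell is unbarred in $T$, the letter passes no $m+1$, because $S$ has
    level $m$.
    If it is barred, the last condition of (a) applies, so the letter passes no
    $m$-tie.
    In both cases Lemma~\ref{lem:move}(ii) applies.

    There remains $r=m-1\ge1$ in case (2).
    Here $\lambda_{m-1}-1$ letters $m-1$ are read before any $m$, so it is enough
    to show that $\lambda_m<\lambda_{m-1}$.
    Suppose first that $(m,1)$ is barred in $S$.
    Every barred $m$ lies in the first column, so this entry $\overline{m-1}$ is
    read after all entries of value $m$, and the lattice property of $w(S)$ gives
    the inequality.
    Suppose next that $(m,1)$ is unbarred in $S$.
    Then the hook of value $m$ in $T$ has no leg, and so it consists of the first
    $\lambda_m$ cells of row $m$.
    The cell $(m-1,\lambda_{m-1})$ of $S$ contains an unbarred $m$, so the cell
    below it cannot have value $m$.
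    Again $\lambda_m<\lambda_{m-1}$.

    If $m=1$ and we are in case (2), then $T\in\Yam_d$ has an unbarred corner, and
    (E1) sends it to $S$.
    In all other cases $T\in\Yam_{d+1}$.
    It is of the first kind with $t=m$ in case (1), and of the second kind with
    $t=m-1$ in case (2).
    Either way $\rot(T)=S$.
\end{proof}

\begin{lem}\label{lem:b}
    A tableau $S\in\St_d$ has pattern \textup{(b)} if and only if it is produced
    by rule \textup{(E2)}.
\end{lem}

\begin{proof}
    A tableau produced by (E2) has pattern (b), by Proposition~\ref{prop:ext} and
    Lemma~\ref{lem:full}(i).
    Conversely, let $S$ have pattern (b).
    Write $\bar1$ in the corner and unbar $(1,2)$.
    Since $(2,2)$ does not have value $1$, this gives a colored tableau $T$, with
    $d$ bars and an unbarred foot.
    To pass from $w(S)$ to $w(T)$, we move the first letter past the unbarred
    entries of row $1$, none of which is a $2$, and we move one barred $1$
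    earlier.
    So $T\in\Yam_d$ by Lemma~\ref{lem:move}, and (E2) sends $T$ to $S$.
\end{proof}

\begin{lem}\label{lem:c}
    A tableau $S\in\St_d$ has pattern \textup{(c)} if and only if it is produced
    by rule \textup{(E3)}.
\end{lem}

\begin{proof}
    Every tableau with pattern (c), and every tableau produced by (E3), has level
    $1$, has no $\bar1$ in $(1,2)$, and has a bar on the southernmost cell $(j,1)$
    of value $1$ in its first column.
    Let $S\in\St_d$ have these three properties.
    Then $j\ge2$, and $(2,2)$ does not have value $1$.
    Writing $\bar1$ in the corner and unbarring $(j,1)$ gives a colored tableau
    $T$ with $d$ bars and an unbarred foot.
    It is the only tableau that (E3) could send to $S$.

    The word $w(T)$ is obtained from $w(S)$ by moving the first letter past the
    unbarred entries of the first $j$ rows.
    By Lemma~\ref{lem:move}(ii), $T\in\Yam_d$ if and only if these rows contain no
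    unbarred $1$-tie.
    The part of $w(T)$ before the first barred $1$ has the same content as the
    part of $w(S)$ before $(j,1)$.
    So when $T\in\Yam_d$, Lemma~\ref{lem:e3} shows that (E3) is used for $T$ if
    and only if the last condition of (c) holds.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    If $\mu=(n)$, then $\lambda=(n)$ and the coefficient is $0$.
    The set $\St_d$ is empty, since only the foot could carry a bar.

    Suppose that $\mu$ has at least two rows.
    By Lemmas~\ref{lem:a}, \ref{lem:b} and~\ref{lem:c}, the set of reducible
    tableaux is $\rot(\Yam_{d+1})\cup\ext(\Yam_d)$.
    By Propositions~\ref{prop:rot} and~\ref{prop:ext} and
    Lemma~\ref{lem:disjoint}, this set has $|\Yam_{d+1}|+|\Yam_d|$ elements.
    The number of irreducible tableaux is therefore
    $|\St_d|-|\Yam_d|-|\Yam_{d+1}|$, and Corollary~\ref{cor:signed} finishes the
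    proof.
\end{proof}

\section{Special Cases}\label{sec:special}

\subsection{Unequal First Rows}

When $\lambda_1\ne\mu_1$, the rule involves only the entries of values $1$ and
$2$, once membership in $\St_d$ is known.

\begin{cor}\label{cor:unequal}
    Suppose that $\lambda_1>\mu_1$ and $1\le d\le n-3$.
    Then $g(\lambda,\mu,(n-1-d,2,1^{d-1}))$ is the number of $S\in\St_d$ that
    satisfy at least one of the following.
    \begin{enumerate}[label=(\roman*)]
        \item The first row contains an unbarred $2$.
        \item The cell $(2,2)$ has value $1$.
        \item The cell $(1,2)$ does not contain $\bar1$, there is an early
        $1$-tie, and $S$ does not have pattern \textup{(c)}.
    \end{enumerate}
\end{cor}

\begin{proof}
    The first row does not have length $\lambda_1$, so every tableau of level at
    least $2$ is irreducible.
    These are the tableaux in (i).

    Let $S$ have level $1$.
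    The entries of value $1$ do not fit in the first row, so $(2,1)$ has value
    $1$.
    If $(1,2)$ contains $\bar1$, only pattern (b) is possible, and it fails
    exactly when (ii) holds.
    Otherwise $(2,2)$ cannot have value $1$, pattern (b) is impossible, and
    pattern (a) fails exactly when there is an early $1$-tie.
\end{proof}

\subsection{The Trivial Character}

For $\lambda=(n)$, the coefficient is $1$ if $\mu=\nu$ and $0$ otherwise.
The rule confirms this.
All entries have value $1$, so there are no ties, and $\St_d$ is empty unless
$\mu/(1)$ contains no $2\times2$ square.
By Corollary~\ref{cor:unequal}, a tableau is irreducible exactly when $\mu$
contains $(2,2)$.
In that case $\mu/(1)$ is a connected ribbon.
It has a unique filling with an unbarred foot, and this filling has $\ell-1$
bars.
So there is an irreducible tableau in $\St_d$ only when
$\mu=(n-1-d,2,1^{d-1})$, and then there is exactly one.

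\subsection{One Bar}

For $d=1$ we have $\nu=(n-2,2)$.
This case, together with its conjugate $d=n-3$, is the overlap with the family
treated by Ballantine and Orellana \cite{BO}.
Their rule counts certain skew Littlewood--Richardson tableaux.
Theorem~\ref{thm:main} counts irreducible starred tableaux with a single bar,
and needs no lower bound on $\lambda_1$.

\section{Concluding Remarks and Open Problems}\label{sec:conclusion}

Theorems~\ref{thm:hook} and~\ref{thm:main} together give a positive rule for
$g(\lambda,\mu,\nu)$ whenever one of the three partitions has at most one cell
outside its first row and first column.
Problem~\ref{prob:kron} remains open in general.

For $b\ge 2$, Giambelli's formula gives
\begin{equation*}
    s_{(a,b,1^c)}=s_{(b-1)}\,s_{(a,1^{c+1})}-s_{(a)}\,s_{(b-1,1^{c+1})},
\end{equation*}
and Proposition~\ref{prop:skew-hook} provides tableaux that count both terms.
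We have not found the required injection for $b\ge3$.

\begin{prob}
    Extend rotation to obtain a positive rule for $\nu=(a,b,1^c)$ with $b\ge3$,
    at least when $\lambda_1$ is large compared with $b$.
\end{prob}

Our rule treats $\lambda$ and $\mu$ very differently, and it uses their
lexicographic order.

\begin{prob}
    Find a rule for a hook plus an internal cell in which the symmetry
    $g(\lambda,\mu,\nu)=g(\mu,\lambda,\nu)$ is evident.
\end{prob}

\end{document}
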